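\documentclass[11pt,reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Div}{div}

\title[Long-time well-posedness of stochastic Boussinesq equations]{On the long-time and global well-posedness of stochastic Boussinesq equations with transport noise}
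\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The two-dimensional Boussinesq equations with transport noise, and with neither viscosity nor thermal diffusion, are known to have regular solutions for a short time. We show that the noise can make these solutions live arbitrarily long. Given a ball of initial data in $C^{\alpha}\times C^{1,\alpha}$ and a time $T$, we construct three smooth, time-independent, divergence-free noise fields for which, with probability as close to one as desired, every solution issued from the ball is regular up to time $T$. Switching between such fields gives global solutions, with high probability for deterministic switching times and almost surely for adapted ones. We also establish local well-posedness in H\"older spaces and in $H^{s-1}\times H^s$ for all $s>2$, together with blow-up criteria in terms of the velocity alone and of the temperature alone.
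\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Boussinesq system describes an incompressible fluid set in motion by the buoyancy of a transported temperature. In two dimensions and without dissipation, it is one of the simplest fluid models in which vorticity is amplified. Regular solutions exist for a short time \cite{CKN}. Singularities have been constructed in the presence of a boundary \cite{CH}, for $C^{1,\alpha}$ data in the plane \cite{EP}, and with external forces \cite{CLM,AlBu}.

Holm \cite{Holm} proposed to model unresolved scales by a Stratonovich transport noise which respects the Lagrangian structure of the fluid. Alonso-Or\'an and Bethencourt de Le\'on \cite{AB} derived the corresponding Boussinesq system. They proved local existence and uniqueness for vorticity in $H^2$ and temperature in $H^3$, and showed that $\int(\norm{\nabla u}_{L^\infty}+\norm{\nabla\theta}_{L^\infty})\dd t$ diverges at a finite maximal time. They asked whether one of the two gradients is enough, and whether the noise can prevent or mitigate singularities. Local Sobolev theories for other fluid models with transport noise can be found in \cite{CFH,ART,CHLN}.

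For viscous fluids, the second question is by now well understood. Building on the scaling limit of Galeati \cite{Gal}, Flandoli and Luo \cite{FL} showed that transport noise of high frequency delays blow-up for the three-dimensional Navier--Stokes equations in vorticity form. See \cite{FGL} for other dissipative equations, and Agresti \cite{Agr} for global regularity with high probability in the velocity form. These arguments need dissipation in order to obtain strong bounds that are uniform in the noise. For the inviscid Boussinesq system, the scaling limit concerns weak solutions \cite{Luo}, and the uniqueness theorem of \cite{JL} requires thermal diffusion. Blow-up for the Euler equations can be delayed or prevented by noises which are not of transport type: linear multiplicative noise \cite{GV}, superlinear noise \cite{BMX}, and the pseudo-transport noise of Jiao and Romito \cite{JR}, which is designed to conserve a high Sobolev norm. The last result is the closest to ours, and it excludes genuine transport noise.

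The aim of this paper is to pass from local existence to long-time and global existence for the system of \cite{AB}, without any dissipation or smallness. As far as we know, this has not been achieved before with genuine transport noise for classical solutions of an inviscid incompressible fluid model whose deterministic solutions are not known to be global. The mechanism is not an eddy viscosity. The noise that we construct averages the Biot--Savart kernel and thereby depletes the nonlinearity.

\subsection*{Main results.}
On $\T^2=\R^2/2\pi\mathbb Z^2$, with coordinates $(x,y)$, we consider
\begin{align}
\mathrm d\omega+\cL_u\omega\dd t+\sum_i\cL_{\xi_i}\omega\circ\mathrm dB^i_t&=\partial_x\theta\dd t,\label{eq:w}\\
\mathrm d\theta+\cL_u\theta\dd t+\sum_i\cL_{\xi_i}\theta\circ\mathrm dB^i_t&=0.\label{eq:th}
\end{align}
Here $\cL_\xi=\xi\cdot\nabla$, the fields $\xi_i$ are divergence-free, and the $B^i$ are independent Brownian motions. The velocity is $u=\nabla^\perp\Delta^{-1}\omega$, where $\nabla^\perp=(-\partial_y,\partial_x)$ and $\Delta^{-1}$ acts on the mean-free part. For $0<\alpha<1$ we write $X^\alpha=C^\alpha\times C^{1,\alpha}$. This space contains $H^{s-1}\times H^s$ whenever $s\ge2+\alpha$.

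\begin{theorem}\label{th:local}
Let $0<\alpha<1$ and $\sum_i\norm{\xi_i}_{C^4}^2<\infty$. For each $(\omega_0,\theta_0)\in X^\alpha$, the system \eqref{eq:w}--\eqref{eq:th} has a unique maximal solution $(\tau_{max},\omega,\theta)$ in $X^\alpha$. Almost surely on $\{\tau_{max}<\infty\}$,
\begin{equation}\label{eq:crit}
\int_0^{\tau_{max}}\norm{\nabla u}_{L^\infty}\dd t=\infty
\qquad\text{and}\qquad
\int_0^{\tau_{max}}(\tau_{max}-t)\norm{\nabla\theta}_{L^\infty}\dd t=\infty.
\end{equation}
If in addition $(\omega_0,\theta_0)\in H^{s-1}\times H^s$ with $s>2$, and $\sum_i\norm{\xi_i}_{C^n}^2<\infty$ for an integer $n>s+2$, then the paths belong to $C([0,\tau_{max});H^{s-1}\times H^s)$.
\end{theorem}

The solution is constructed path by path, for all initial data at once. This gives a meaning to the next statement, which is our principal result.

\begin{theorem}\label{th:long}
Let $0<\alpha<1$, $A,T>0$ and $0<\varepsilon<1$. There exist three smooth, time-independent, divergence-free vector fields $\xi_1,\xi_2,\xi_3$, a constant $A_*$, and an event $\mathcal E$ determined by $(B^1,B^2,B^3)|_{[0,T]}$ with $\mathbb P(\mathcal E)\ge1-\varepsilon$, such that the following holds on $\mathcal E$. Every solution of \eqref{eq:w}--\eqref{eq:th} with $\norm{(\omega_0,\theta_0)}_{X^\alpha}\le A$ satisfies
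\[
\tau_{max}>T,\qquad\sup_{0\le t\le T}\norm{(\omega,\theta)(t)}_{X^\alpha}\le A_*.
\]
\end{theorem}

\begin{theorem}\label{th:global}
Let $0<\alpha<1$, $A>0$ and $0<\varepsilon<1$. There is a sequence $\xi^{(0)},\xi^{(1)},\dots$ of triples of smooth divergence-free vector fields with the following properties.
\begin{itemize}
\item[(a)] If $\xi^{(n)}$ is used on $[n,n+1)$, then with probability at least $1-\varepsilon$ all solutions with $\norm{(\omega_0,\theta_0)}_{X^\alpha}\le A$ are global.
\item[(b)] For each such initial datum there are stopping times $0=\sigma_0<\sigma_1<\cdots$, tending to infinity almost surely, such that the solution obtained by using $\xi^{(n)}$ on $[\sigma_n,\sigma_{n+1})$ is almost surely global.
\end{itemize}
\end{theorem}

By Theorem \ref{th:local}, the solutions in Theorems \ref{th:long} and \ref{th:global} retain any Sobolev regularity $H^{s-1}\times H^s$, $s>2$, of their initial data.

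\begin{remark}
The first criterion in \eqref{eq:crit} rules out the scenario proposed in \cite{AB}, in which $\nabla\theta$ blows up while $\nabla u$ stays bounded. The second is the stochastic counterpart of a deterministic criterion of Chae and Wolf \cite{CW}; see also \cite{CC}. Our assumption on the noise is a summable form of the $C^4$ regularity imposed in \cite{AB}. Under it, the $H^2\times H^3$ solution of \cite{AB} is a solution in our sense, and the criterion of \cite{AB} shows that the two lifespans agree.
\end{remark}

\begin{remark}
The noise in Theorem \ref{th:long} is large, and it depends on $\alpha,A,T,\varepsilon$. We do not prove global existence for a noise which is independent of time. That statement remains open; see Section \ref{s:concl}.
\end{remark}

\subsection*{Plan of the paper.}
\begin{itemize}
\item Section \ref{s:eq} removes the stochastic integrals by composing with the flow of the noise.
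\item Section \ref{s:prel} fixes the notation, the notion of solution, and the standard estimates that we use.
\item Sections \ref{s:local} and \ref{s:crit} prove Theorem \ref{th:local}.
\item Section \ref{s:avg} constructs the noise and proves Theorems \ref{th:long} and \ref{th:global}.
\item Section \ref{s:concl} lists open problems.
\item Appendix \ref{s:app} contains the estimates for the averaged Biot--Savart kernel, on which Section \ref{s:avg} rests.
\end{itemize}

\section{The stochastic Boussinesq equations}\label{s:eq}

\subsection{It\^o form}
Write $\cL_i=\cL_{\xi_i}$. We say that $f$ solves
\begin{equation}\label{eq:lin}
\mathrm df+\sum_i\cL_if\circ\mathrm dB^i_t=g\dd t
\end{equation}
if, for every smooth function $\chi$,
\[
\mathrm d\langle f,\chi\rangle=\langle g,\chi\rangle\dd t+\sum_i\langle f,\cL_i\chi\rangle\dd B^i_t+\frac12\sum_i\langle f,\cL_i^2\chi\rangle\dd t.
\]
Equations \eqref{eq:w} and \eqref{eq:th} are understood in this way, with $g=\partial_x\theta-\Div(u\omega)$ and $g=-\Div(u\theta)$ respectively.

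\subsection{The equations along the flow of the noise}
Suppose that $\sum_i\norm{\xi_i}_{C^n}^2<\infty$ for some $n\ge4$. By Kunita's theory \cite[Sections 4.3 and 4.6]{Kun}, the equation
\[
\mathrm d\phi_t=\sum_i\xi_i(\phi_t)\circ\mathrm dB^i_t,\qquad\phi_0=\mathrm{id},
\]
generates a flow of area-preserving diffeomorphisms. Almost surely, $\phi_t$ and $\phi_t^{-1}$ are continuous in time with values in $C^\sigma$ for every $\sigma<n-1$. The following change of variables is classical; we include a proof at the regularity that we need.

\begin{lemma}\label{l:flow}
Let $f$ be adapted and continuous in $L^2$, and let $g$ be progressively measurable with locally bounded paths in $H^{-1}$, both up to a stopping time. Then $f$ solves \eqref{eq:lin} if and only if
\[
f_t\circ\phi_t=f_0+\int_0^tg_r\circ\phi_r\dd r.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:flow}]
By It\^o's formula, $\chi\circ\phi_t$ is an $H^1$-valued semimartingale, with
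\[
\mathrm d(\chi\circ\phi_t)=\sum_i(\cL_i\chi)\circ\phi_t\dd B^i_t+\frac12\sum_i(\cL_i^2\chi)\circ\phi_t\dd t.
\]
If the identity in the statement holds, the product rule applied to $\langle f_t,\chi\rangle=\langle f_t\circ\phi_t,\chi\circ\phi_t\rangle$ gives \eqref{eq:lin}.

In particular, $\chi_t=\chi\circ\phi_t^{-1}$ solves \eqref{eq:lin} with $g=0$, and its paths are continuous in $C^2$. Let now $f$ solve \eqref{eq:lin}, and let $J$ be the projection onto Fourier modes of length at most $N$. Then
\[
\mathrm d\langle f,J\chi_t\rangle=\langle g,J\chi_t\rangle\dd t+\sum_i\langle f,[\cL_i,J]\chi_t\rangle\dd B^i_t+\frac12\sum_i\langle f,(\cL_i^2J-2\cL_iJ\cL_i+J\cL_i^2)\chi_t\rangle\dd t.
\]
Since $\chi_t\in H^2$, both sums vanish as $N\to\infty$, by localisation and dominated convergence. Hence $\mathrm d\langle f\circ\phi_t,\chi\rangle=\langle g\circ\phi_t,\chi\rangle\dd t$.
\end{proof}

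Thus, for $U=(w,\vartheta)=(\omega,\theta)\circ\phi_t$, the system \eqref{eq:w}--\eqref{eq:th} is equivalent to
\begin{equation}\label{eq:abs}
\partial_tU+\cB_tw\cdot\nabla U=(b_t\cdot\nabla\vartheta,\,0),
\end{equation}
where
\begin{equation}\label{eq:Bphi}
\cB_tw=\nabla^\perp\big[(\Delta^{-1}(w\circ\phi_t^{-1}))\circ\phi_t\big]=(D\phi_t)^{-1}\,u\circ\phi_t,
\qquad b_t=(D\phi_t)^{-1}e_1.
\end{equation}
Both vector fields are divergence-free.

\section{Preliminaries and notation}\label{s:prel}

\subsection{Function spaces}
Periodic functions are regarded as functions on $\R^2$, so that the constants in the H\"older estimates below do not depend on the periods. We denote by $\norm\cdot_\sigma$ the norm of $\cC^\sigma=B^\sigma_{\infty,\infty}(\R^2)$, which is the usual H\"older space for non-integer $\sigma>0$. We write $\norm\cdot_\infty$ for the supremum norm and set $X^\sigma=\cC^\sigma\times\cC^{\sigma+1}$. Throughout,
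\[
0<\alpha<1,\qquad\gamma=\alpha/2.
\]
We use Bernstein's inequalities and interpolation between these spaces freely. The remaining facts are also standard; see \cite[Chapters 2 and 3]{BCD}, in particular Lemma 2.100 and Theorems 3.14 and 3.19 there.

\subsubsection*{Products.} For $\sigma>0$ one has $\norm{fg}_\sigma\lesssim\norm f_\infty\norm g_\sigma+\norm f_\sigma\norm g_\infty$. If $\Div v=0$, writing $v\cdot\nabla w=\Div(vw)$ gives
\begin{equation}\label{eq:prod}
\norm{v\cdot\nabla U}_{X^{\sigma-1}}\lesssim\norm v_\sigma\norm U_{X^\sigma},\qquad0<\sigma<1.
\end{equation}

\subsubsection*{Transport.} Let $v\in L^\infty_t\cC^{1+\gamma}$ be divergence-free and $-1<\sigma<1$. The equation $\partial_tf+v\cdot\nabla f=g$ is uniquely solvable in $L^\infty_t\cC^\sigma$, and
\begin{equation}\label{eq:tr}
\norm{f(t)}_\sigma\lesssim\norm{f(0)}_\sigma+\int_0^t\big(\norm g_\sigma+\norm{\nabla v}_\infty\norm f_\sigma\big)\dd r.
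\end{equation}
If $v\in L^\infty_tH^s(\T^2)$ with $s>2$, and $\sigma\in\{s-1,s\}$, then data in $H^\sigma$ and a force in $L^1_tH^\sigma$ give a solution in $C_tH^\sigma$. It obeys \eqref{eq:tr} with $H^\sigma$ norms, after adding to the integrand $\norm f_\infty\norm v_{H^s}$ if $\sigma=s-1$, and $\norm{\nabla f}_\infty\norm v_{H^s}$ if $\sigma=s$.

\subsubsection*{Composition.} For non-integer $\sigma>0$, the map $f\mapsto f\circ\Phi$ is bounded on $\cC^\sigma$, with a norm controlled by that of $D\Phi$ in $L^\infty\cap\cC^{\sigma-1}$. It is also bounded for $-1<\sigma<0$ if $\Phi$ is a diffeomorphism with constant Jacobian, $D\Phi\in L^\infty$ and $(D\Phi)^{-1}\in W^{1,\infty}$. To see this, write $f=f_0+\Div g$ with $f_0,g\in\cC^{\sigma+1}$, and use $(\Div g)\circ\Phi=\Div((D\Phi)^{-1}g\circ\Phi)$.

\subsubsection*{The Biot--Savart law.} On $\T^2$, the operator $\Delta^{-1}$ maps $\cC^\sigma$ to $\cC^{\sigma+2}$, and
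\begin{equation}\label{eq:log}
\norm{\nabla u}_\infty\lesssim(1+\norm\omega_\infty)\log(e+\norm\omega_\alpha).
\end{equation}

\subsection{Solutions and velocity laws}

\begin{definition}
A local solution in $X^\alpha$ consists of a bounded stopping time $\tau$ and an adapted process $(\omega,\theta)$, with paths in $L^\infty(0,\tau;X^\alpha)\cap C([0,\tau];X^\gamma)$, which solves \eqref{eq:w}--\eqref{eq:th} on $[0,\tau]$. A maximal solution is a process on $[0,\tau_{max})$, with $\tau_{max}>0$ almost surely, which is a local solution up to each member of a sequence of stopping times increasing to $\tau_{max}$, and which extends every local solution with the same initial datum.
\end{definition}

We shall study \eqref{eq:abs} on the tori $\T^2_R=\T\times(\R/2\pi R\mathbb Z)$, $R\ge1$, for a general class of operators.

\begin{definition}
A velocity law of size $M\ge1$ on $[0,T]$ is a family of linear maps $\cB_t$, from functions on $\T^2_R$ to divergence-free fields on $\T^2_R$, such that
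\[
\norm{\cB_tw}_{\sigma+1}\le M\norm w_\sigma,\qquad\sigma\in\{\gamma-1,\gamma,\alpha\},
\]
and such that $t\mapsto\cB_tw\in L^\infty$ is continuous for each $w\in\cC^\gamma$.
\end{definition}

In particular $\norm{\cB_tw}_\infty\lesssim M\norm w_\infty$. By the composition estimates, \eqref{eq:Bphi} is almost surely a velocity law on every bounded time interval.

\section{Local existence and uniqueness}\label{s:local}

\begin{proposition}\label{p:loc}
Let $\cB$ be a velocity law of size $M$ on $[0,T]$, and let $b\in C([0,T];L^\infty)$ be divergence-free with $\norm{b_t}_\alpha\lesssim M$. For each $U_0\in X^\alpha$, equation \eqref{eq:abs} has a unique solution in $L^\infty_tX^\alpha\cap C_tX^\gamma$ on $[0,T\wedge T_0]$, where $T_0>0$ depends only on $\alpha$, $M$ and a bound for $\norm{U_0}_{X^\alpha}$. With $v=\cB_tw$, any such solution satisfies
\begin{align}
\norm{w(t)}_\alpha&\lesssim\norm{w_0}_\alpha+\int_0^t\big(\norm{\nabla v}_\infty\norm w_\alpha+M\norm\vartheta_{1+\alpha}\big)\dd r,\label{eq:a}\\
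\norm{\vartheta(t)}_{1+\alpha}&\lesssim\norm{\vartheta_0}_{1+\alpha}+\int_0^t\big(\norm{\nabla v}_\infty\norm\vartheta_{1+\alpha}+M\norm{\nabla\vartheta}_\infty\norm w_\alpha\big)\dd r.\label{eq:c}
\end{align}
Consequently
\begin{equation}\label{eq:tame}
\norm{U(t)}_{X^\alpha}\le C\norm{U_0}_{X^\alpha}\exp\Big(CM\int_0^t(1+\norm U_{X^\gamma})\dd r\Big),
\end{equation}
and the solution can be continued within $[0,T]$ as long as its $X^\gamma$ norm stays bounded.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{p:loc}]
Inequalities \eqref{eq:a} and \eqref{eq:c} follow from \eqref{eq:tr}, applied to $w$, to $\vartheta$ and to
\[
\partial_t\nabla\vartheta+v\cdot\nabla\nabla\vartheta=-(Dv)^T\nabla\vartheta.
\]
Gr\"onwall's inequality gives \eqref{eq:tame}.

For existence, put $U^0=U_0$ and solve the triangular linear systems
\[
\partial_tU^{n+1}+\cB_tw^n\cdot\nabla U^{n+1}=(b_t\cdot\nabla\vartheta^{n+1},0),\qquad U^{n+1}(0)=U_0.
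\]
The same estimates give
\[
\norm{U^{n+1}(t)}_{X^\alpha}\le C\norm{U_0}_{X^\alpha}\exp\Big(CM\int_0^t(1+\norm{U^n}_{X^\alpha})\dd r\Big).
\]
Hence the iterates are bounded in $X^\alpha$ on an interval $[0,T_0]$ as in the statement. The difference $e=U^{n+1}-U^n=(e_1,e_2)$ solves
\[
\partial_te+\cB_tw^n\cdot\nabla e=(\Div(b_te_2),0)-\cB_t(w^n-w^{n-1})\cdot\nabla U^n.
\]
By \eqref{eq:prod} and \eqref{eq:tr},
\[
\norm{e(t)}_{X^{\gamma-1}}\le C\int_0^t\norm{U^n-U^{n-1}}_{X^{\gamma-1}}\dd r.
\]
The iterates therefore converge in $C_tX^{\gamma-1}$, and by interpolation in $C_tX^\gamma$, to a solution. The same difference estimate proves uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:local}: existence, uniqueness and Sobolev regularity]
Apply Proposition \ref{p:loc} to \eqref{eq:Bphi}, for each path of the flow. This gives a unique solution $U$ on a maximal interval $[0,\tau_{max})$, whose $X^\gamma$ norm is unbounded if $\tau_{max}<\infty$. Its restriction to $[0,t]$ is obtained measurably from $\phi|_{[0,t]}$ by the iteration above, so $U$ is adapted. The stopping times
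\[
\tau_n=n\wedge\inf\{t:\norm{U(t)}_{X^\gamma}\ge n\}
\]
increase to $\tau_{max}$. By Lemma \ref{l:flow}, $(\omega,\theta)=U\circ\phi_t^{-1}$ is a local solution on each $[0,\tau_n]$. The same lemma turns any other local solution into a solution of \eqref{eq:abs}, which must be a restriction of $U$.

Under the Sobolev hypotheses, $\phi_t^{\pm1}$ is continuous in $C^\sigma$ for some $\sigma>s+1$. Thus $\cB_t:H^{s-1}\to H^s$ and multiplication by $b_t$ on $H^{s-1}$ are bounded, locally uniformly in time. The norms $N_n=\norm{U^n}_{H^{s-1}\times H^s}$ of the iterates then satisfy
\[
N_{n+1}(t)\le CN_0(0)+C\int_0^t(N_{n+1}+N_n)\dd r
\]
on $[0,T_0]$, where $C$ depends only on the flow and on the H\"older bounds. They are therefore uniformly bounded. Finitely many such steps cover any compact subinterval of $[0,\tau_{max})$. Finally, $U$ solves linear transport equations with velocity in $L^\infty_tH^s$, so it is continuous in $H^{s-1}\times H^s$. The same is then true of $U\circ\phi_t^{-1}$.
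\end{proof}

\section{The blow-up criteria}\label{s:crit}

\begin{proof}[Proof of Theorem \ref{th:local}: the criteria \eqref{eq:crit}]
Fix a path with $\tau=\tau_{max}<\infty$. Constants may depend on the initial datum and on the flow on $[0,\tau+1]$. Set
\[
V=\norm{\nabla v}_\infty,\qquad m=\norm{\nabla\vartheta}_\infty.
\]
Since $u$ has zero mean, \eqref{eq:Bphi} gives $V\lesssim\norm{\nabla u}_\infty$. Also, $m$ is comparable to $\norm{\nabla\theta}_\infty$.

\smallskip
\noindent\textsl{Step 1: the velocity.} Suppose that $\int_0^\tau V\dd t<\infty$. The equation for $\nabla\vartheta$ shows that $m$ is bounded. Then \eqref{eq:a} and \eqref{eq:c} bound $U$ in $X^\alpha$ on $[0,\tau)$, which contradicts maximality. This proves the first criterion.

\smallskip
\noindent\textsl{Step 2: the temperature.} Suppose that $\int_0^\tau(\tau-t)m\dd t<\infty$. Let $\Lambda(t)=\exp(C\int_0^tV\dd r)$ with $C$ large, and put $a=\norm w_\alpha/\Lambda$ and $c=\norm\vartheta_{1+\alpha}/\Lambda$. From \eqref{eq:a} and \eqref{eq:c},
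\[
a(t)\lesssim1+\int_0^tc\dd r,\qquad c(t)\lesssim1+\int_0^tma\dd r.
\]
Hence $a(t)\lesssim1+\int_0^t(\tau-r)m(r)a(r)\dd r$, and $a$ is bounded. Next,
\[
\norm{\omega(t)}_\infty\lesssim\Omega(t):=1+\int_0^tm\dd r,
\]
and $\Omega$ is integrable on $[0,\tau)$ by Fubini's theorem. Now \eqref{eq:log} gives
\[
V(t)\lesssim\Omega(t)\Big(1+\int_0^tV\dd r\Big).
\]
Therefore $\int_0^\tau V\dd t<\infty$, contradicting Step 1.
\end{proof}

In particular, $\tau_{max}$ does not depend on the exponent $\alpha$ used to measure the solution.

\section{The averaging argument}\label{s:avg}

Our main noise field moves the fluid rapidly in the vertical direction through a horizontal shear of slope $R$. Averaging over this motion weakens the Biot--Savart law by a factor $R$, but the shear also increases gradients by a factor $R$. The two effects balance after the rescaling $Y=Ry$. In the rescaled variables the initial datum is locally close to a plane wave, and plane waves do not interact with themselves. Two slower noise fields remove the interactions between distant horizontal layers.

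The weakening of the Biot--Savart law by shear is the Orr mechanism, studied for the Boussinesq system in \cite{BBCD}. The use of fast oscillations to prolong regular solutions is familiar from rotating fluids \cite{BMN}.

\subsection{Stability}
In this section $b_t=e_1$, so that \eqref{eq:abs} reads
\begin{equation}\label{eq:sys}
\partial_tU+\cB_tw\cdot\nabla U=(\partial_x\vartheta,0)\qquad\text{on }\T^2_R.
\end{equation}
We denote points of $\T^2_R$ by $(x,Y)$. It is essential that the constants in the next two lemmas do not depend on $R$.

\begin{lemma}\label{l:stab}
Given $M,A,T$, there are $\delta>0$ and $A'$ with the following property. Let $\cB$ be a velocity law of size $M$ on $[0,T]$, and let $\bar U=(\bar w,\bar\vartheta)$ satisfy $\norm{\bar U}_{X^\alpha}+\norm{\partial_t\bar U}_{X^{\alpha-1}}\le A$ on $[0,T]$. Suppose that both components of the residual
\[
\rho=\partial_t\bar U+\cB_t\bar w\cdot\nabla\bar U-(\partial_x\bar\vartheta,0)
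\]
satisfy $\sup_{t\le T}\norm{\int_0^t\rho\dd r}_{-1}\le\delta$. Then the solution of \eqref{eq:sys} with $U(0)=\bar U(0)$ exists on $[0,T]$, and $\norm U_{X^\alpha}\le A'$ there.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:stab}]
Constants depend only on $\alpha,M,A,T$. Put $e=U-\bar U$ and $v=\cB_tw$, and work on an interval starting at $0$ on which $\norm e_{X^\gamma}\le1$. There $\norm v_{1+\gamma}\le C$, and \eqref{eq:tame} gives $\norm U_{X^\alpha}\le A'$.

By \eqref{eq:prod}, $\norm\rho_{X^{\alpha-1}}\le C$. Let $P_N$ be a smooth cut-off to frequencies of size at most $N$, and let $z=\int_0^tP_N\rho\dd r$. Then
\[
\norm{(1-P_N)\rho}_{X^{\gamma-1}}\le CN^{\gamma-\alpha},\qquad\norm z_{X^\gamma}\le CN^3\delta.
\]
The function $e+z$ vanishes at time zero and solves
\[
(\partial_t+v\cdot\nabla)(e+z)=(\partial_xe_2,0)-\cB_te_1\cdot\nabla\bar U-(1-P_N)\rho+v\cdot\nabla z.
\]
By \eqref{eq:prod}, the right-hand side has $X^{\gamma-1}$ norm at most $C(\norm e_{X^{\gamma-1}}+N^{\gamma-\alpha}+N^3\delta)$. Estimate \eqref{eq:tr} and Gr\"onwall's inequality give
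\[
\norm e_{X^{\gamma-1}}\le C(N^{\gamma-\alpha}+N^3\delta).
\]
Interpolate this with $\norm e_{X^\alpha}\le A+A'$. Choosing first $N$ large and then $\delta$ small, we obtain $\norm e_{X^\gamma}\le1/2$. Continuity in $X^\gamma$ and Proposition \ref{p:loc} extend the interval to $[0,T]$.
\end{proof}

\begin{lemma}\label{l:laws}
Given $M,A,T$, there are $\eta>0$, $N\in\mathbb N$ and $A'$ with the following property. Let $\cB,\bar\cB$ be velocity laws of size $M$ with $\cB_t-\bar\cB_t=\nabla^\perp D_t$, where $D_t$ annihilates functions of $Y$ alone. Suppose that
\begin{equation}\label{eq:close}
\Big\lVert\int_{t_1}^{t_2}D_t\big(e^{ikx}f(Y)\big)\dd t\Big\rVert_\infty\le\eta\norm f_\infty
\end{equation}
for all continuous periodic $f$, all $1\le|k|\le N$ and all $0\le t_1<t_2\le T$. If $\bar U$ solves \eqref{eq:sys} with the law $\bar\cB$, and $\norm{\bar U}_{X^\alpha}\le A$ on $[0,T]$, then the solution with the law $\cB$ and the same initial datum exists on $[0,T]$ and satisfies $\norm U_{X^\alpha}\le A'$.
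\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:laws}]
Let $\mathcal D=\int_{t_1}^{t_2}(\cB_t-\bar\cB_t)\dd t$ and $f\in\cC^\alpha$. The Fej\'er mean of order $N$ of $f$ in the variable $x$ approximates $f$ uniformly, with error at most $CN^{-\alpha}\norm f_\alpha$. Hence
\[
\norm{\mathcal Df}_{-1}\le C(N^{-\alpha}+N\eta)\norm f_\alpha,\qquad\norm{\mathcal Df}_1\le C\norm f_\alpha.
\]
By interpolation, $\norm{\mathcal Df}_\infty\le\eta'\norm f_\alpha$ with $\eta'=C(N^{-\alpha}+N\eta)^{1/2}$.

The equation gives $\norm{\partial_t\bar U}_{X^{\alpha-1}}\le C$, so $\norm{\bar U(t)-\bar U(t')}_{X^\gamma}\le C|t-t'|^{\alpha-\gamma}$. The residual of $\bar U$ for the law $\cB$ is, componentwise,
\[
\rho=\Div\big(\bar U\,(\cB_t-\bar\cB_t)\bar w\big).
\]
Divide $[0,t]$ into $n$ equal intervals, and freeze $\bar U$ at the left endpoint of each. This gives
\[
\Big\lVert\int_0^t\rho\dd r\Big\rVert_{-1}\le C(n^{\gamma-\alpha}+n\eta').
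\]
Choose $n$, then $N$, then $\eta$, and apply Lemma \ref{l:stab}.
\end{proof}

\subsection{Construction of the noise}
Let $q$ be the $2\pi$-periodic function given by
\begin{equation}\label{eq:q}
q(y)=y^{1/3}-(2\pi-y)^{1/3},\qquad0<y<2\pi.
\end{equation}
It has zero mean, increases on $(0,2\pi)$, and jumps at the origin. Given parameters
\[
L\ge1,\qquad R\ge100L,\qquad\nu\ge1,
\]
put $\ell=L/R$. Let $p$ be the convolution of $q$ with a fixed nonnegative smooth mollifier, rescaled to be supported in $[-\ell,\ell]$. Then $|p|\lesssim1$ and $|p'|\lesssim R/L$. Let $F$ be a periodic primitive of $Rp$. The noise fields are
\begin{equation}\label{eq:noise}
\xi_1=\nu\,(F'(y),1),\qquad\xi_2=\sqrt R\,(\cos y,0),\qquad\xi_3=\sqrt R\,(\sin y,0).
\end{equation}

Their flow is explicit. Set $\beta_t=\nu B^1_t$ and
\[
\mathrm dW^1=\cos\beta_t\dd B^2+\sin\beta_t\dd B^3,\qquad\mathrm dW^2=-\sin\beta_t\dd B^2+\cos\beta_t\dd B^3.
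\]
By L\'evy's theorem, $\mathbf W=(B^1,W^1,W^2)$ is a standard Brownian motion in $\R^3$, whatever the value of $\nu$. With $S_t(y)=\sqrt R\,(W^1_t\cos y+W^2_t\sin y)$, we have
\[
\phi_t(x,y)=\big(x+F(y+\beta_t)-F(y)+S_t(y),\ y+\beta_t\big).
\]

The only probabilistic input is the decay of the Fourier transform of the Brownian occupation measure, which is classical \cite{Kah}.

\begin{lemma}\label{l:BM}
Given $T$ and $\varepsilon$, there are a constant $W_*$ and a nonincreasing function $\varpi$ tending to zero at infinity such that, with probability at least $1-\varepsilon$,
\begin{equation}\label{eq:good}
\sup_{t\le T}|\mathbf W_t|\le W_*,\qquad\Big|\int_{t_1}^{t_2}e^{i\zeta\cdot\mathbf W_t}\dd t\Big|\le\varpi(|\zeta|)
\end{equation}
for all $\zeta\in\R^3$ and $0\le t_1<t_2\le T$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:BM}]
Let $\mu(\zeta)=\sup_{t\le T}|\int_0^te^{i\zeta\cdot\mathbf W_r}\dd r|$. It\^o's formula gives
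\[
\frac{|\zeta|^2}2\int_0^te^{i\zeta\cdot\mathbf W_r}\dd r=1-e^{i\zeta\cdot\mathbf W_t}+i\int_0^te^{i\zeta\cdot\mathbf W_r}\zeta\cdot\mathrm d\mathbf W_r.
\]
By the Burkholder--Davis--Gundy inequality, $\mathbb E\mu(\zeta)^4\le C_T(1+|\zeta|)^{-4}$. Thus $\mu\in L^4(\R^3)$ almost surely. Since $\mu$ is Lipschitz, it tends to zero at infinity. Egorov's theorem concludes the proof.
\end{proof}

\subsection{Three velocity laws}
From now on $y=Y/R$. Define
\[
\Psi(x,Y)=(x+F(y),y),\qquad\Phi_t=\phi_t\circ\Psi,
\]
so that
\[
\Phi_t(x,Y)=\big(x+F(y+\beta_t)+S_t(y),\ y+\beta_t\big).
\]
This is a diffeomorphism from $\T^2_R$ to $\T^2$ with Jacobian $1/R$, and it commutes with horizontal translations. Therefore $U=(\omega,\theta)\circ\Phi_t$ solves \eqref{eq:sys} with initial datum $(\omega_0,\theta_0)\circ\Psi$ and velocity
\[
\cB_tw=R\,\nabla^\perp\big[(\Delta^{-1}(w\circ\Phi_t^{-1}))\circ\Phi_t\big].
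\]

Let $G$ be the Green function of $\Delta$ on $\T^2$, with its horizontal average removed:
\begin{equation}\label{eq:G}
G(x,h)=\sum_{k\ne0}G_k(h)e^{ikx},\qquad G_k(h)=-\frac1{4\pi|k|}\sum_{n\in\mathbb Z}e^{-|k||h+2\pi n|}.
\end{equation}
Put $g_h(\beta)=F(\beta+h)-F(\beta)$ and $\cS_tf(x,Y)=f(x+S_t(y),Y)$. With $y'=Y'/R$, define
\[
\cK_\beta f(x,Y)=\int_{\T^2_R}G\big(x-x'+g_{y-y'}(y'+\beta),\ y-y'\big)f(x',Y')\dd x'\dd Y'.
\]
Changing variables in the Biot--Savart integral gives the first law,
\begin{equation}\label{eq:true}
\cB_t=\cB^0+\nabla^\perp\cS_t\cK_{\beta_t}\cS_t^{-1}.
\end{equation}
Here $\cB^0w=(\mathsf V(Y),0)$ is the mean horizontal flow: $\mathsf V$ has zero mean, and $-R\mathsf V'$ is the mean-free part of the horizontal average of $w$. The operator $\cB^0$ is a velocity law whose size is independent of $R$. Indeed, it is bounded on $L^\infty$ because the period is $2\pi R$, and on a dyadic block of frequency $N$ it has norm $O((RN)^{-1})$.

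The average of $\cK_\beta$ over $\beta$ is the convolution on $\T^2_R$ with
\[
\Gamma(x,Y)=\frac1{2\pi}\int_0^{2\pi}G(x+g_h(\beta),h)\dd\beta,\qquad h=Y/R.
\]
Its formal limit as $R\to\infty$ is the kernel on $\T\times\R$ given by
\[
\Gamma^\infty(x,Y)=\frac1{2\pi}\int_0^{2\pi}G(x+Yq(\beta),0)\dd\beta,
\]
which acts on periodic functions by convolution over $\T\times\R$. The other two laws are
\begin{equation}\label{eq:others}
\cB^{av}_tw=\cB^0w+\nabla^\perp\cS_t(\Gamma*\cS_t^{-1}w),\qquad\cB^\infty w=\cB^0w+\nabla^\perp(\Gamma^\infty*w).
\end{equation}
For $k\ne0$, integrating the two kernels against $e^{-ikx}$ gives
\begin{equation}\label{eq:kappa}
\kappa_k(Y)=G_k(h)\int_0^{2\pi}e^{ikg_h(\beta)}\dd\beta,\qquad\kappa_k^\infty(Y)=G_k(0)\int_0^{2\pi}e^{ikYq(\beta)}\dd\beta.
\end{equation}
We regard $\kappa_k$ as a function on $|Y|\le\pi R$, extended by zero. The following proposition is proved in Appendix \ref{s:app}.

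\begin{proposition}\label{p:ker}
With constants independent of $L$ and $R$, one has
\begin{gather}
\norm{\Gamma*f}_{\sigma+2}\lesssim L\norm f_\sigma,\qquad\norm{\Gamma^\infty*f}_{\sigma+2}\lesssim\norm f_\sigma\qquad(\sigma\in\R),\label{eq:K1}\\
\int_{\T\times\R}(1+|Y|^{1/2})|\Gamma^\infty|\dd x\dd Y<\infty,\label{eq:K2}\\
|\kappa_k(Y)|\lesssim\min(1,Y^{-2})+\frac1{R|h|^{1/3}}+\frac LR,\qquad|\kappa_k^\infty(Y)|\lesssim\min(1,Y^{-2}).\label{eq:K3}
\end{gather}
In particular $\norm{\kappa_k}_{L^1}\lesssim L$.
\end{proposition}

\subsection{Long-time existence}

\begin{proof}[Proof of Theorem \ref{th:long}]
Take $W_*$ and $\varpi$ from Lemma \ref{l:BM}. The argument is deterministic, for any path satisfying \eqref{eq:good} and any datum with $\norm{(\omega_0,\theta_0)}_{X^\alpha}\le A$. We solve \eqref{eq:sys}, with initial datum $(\omega_0,\theta_0)\circ\Psi$, successively for the laws $\cB^\infty$, $\cB^{av}$ and $\cB$. The parameters are chosen in the order $L$, $R$, $\nu$.

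\medskip
\noindent\textsl{Step 1: the law $\cB^\infty$ and the choice of $L$.}
By \eqref{eq:K1}, the size of $\cB^\infty$ is bounded independently of $L$ and $R$. In this step, constants depend only on $\alpha,A,T$. Let $(\mathsf V_0(y),0)$ be the horizontal average of $u_0$, and define
\[
U^0(t,x,y)=(\omega_0+t\partial_x\theta_0,\ \theta_0)\big(x-t\mathsf V_0(y),y\big),\qquad\bar U=U^0\circ\Psi.
\]
We have $\norm{\mathsf V_0}_{1+\alpha}\le C$, and the first and second derivatives of $\Psi$ are bounded independently of $L$ and $R$. Thus
\[
\norm{U^0}_{X^\alpha}+\norm{\bar U}_{X^\alpha}+\norm{\partial_t\bar U}_{X^{\alpha-1}}\le C.
\]
Moreover $\cB^0\bar w=(\mathsf V_0(y),0)$ and $\partial_t\bar U+\cB^0\bar w\cdot\nabla\bar U=(\partial_x\bar\vartheta,0)$. The residual of $\bar U$ is therefore $\rho=Q(\bar w,\bar U)$, where
\[
Q(f_1,f_2)=\nabla^\perp(\Gamma^\infty*f_1)\cdot\nabla f_2.
\]
Writing $Q$ in divergence form and using \eqref{eq:K1}, we get
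\begin{equation}\label{eq:Q0}
\norm{Q(f_1,f_2)}_{-1}\lesssim\norm{f_1}_\infty\norm{f_2}_\infty.
\end{equation}

Suppose now that $f_j=f_j^0\circ\Psi$ with $f_j^0\in C^1(\T^2)$, and let $Z=\partial_Y-p(y)\partial_x$. Then
\[
Zf_j=R^{-1}(\partial_yf_j^0)\circ\Psi,\qquad\partial_xf_j=(\partial_xf_j^0)\circ\Psi.
\]
With $\psi=\Gamma^\infty*f_1$, we have $Q(f_1,f_2)=\partial_x\psi\,Zf_2-Z\psi\,\partial_xf_2$ and
\[
Z\psi=\Gamma^\infty*Zf_1+\int\Gamma^\infty(x',Y')\big[p(y-y')-p(y)\big]\,\partial_xf_1(x-x',Y-Y')\dd x'\dd Y'.
\]
The bracket is $O(\min(1,|Y'|/L))$, hence $O(|Y'|^{1/2}L^{-1/2})$. By \eqref{eq:K2} and $R\ge L$,
\begin{equation}\label{eq:Q1}
\norm{Q(f_1,f_2)}_\infty\lesssim L^{-1/2}\norm{f_1^0}_{C^1}\norm{f_2^0}_{C^1}.
\end{equation}
Mollify $U^0$ at scale $\lambda^{-1}$. Apply \eqref{eq:Q1} to the mollified functions and \eqref{eq:Q0} to the errors. This gives
\[
\sup_{t\le T}\norm\rho_{-1}\le C(\lambda^{-\alpha}+\lambda^2L^{-1/2}).
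\]
Choose $\lambda$ and then $L$ so large that Lemma \ref{l:stab} applies. For every $R\ge100L$, the solution with the law $\cB^\infty$ exists on $[0,T]$. It is bounded in $X^\alpha$ by a constant $A_1$ independent of $R$. From now on $L$ is fixed.

\medskip
\noindent\textsl{Step 2: the law $\cB^{av}$ and the choice of $R$.}
Assume that $R\ge W_*^2$. Then $|\partial_Y^j[S_t(Y/R)]|\le1$ for every $j\ge1$. By \eqref{eq:K1} and the composition estimates, $\cB^{av}$ and $\cB^\infty$ have size at most $M_1=CL$, independently of $R$. Let $\eta$ and $N$ be given by Lemma \ref{l:laws} for $(M_1,A_1,T)$. We must check \eqref{eq:close} for large $R$.

For this pair of laws, and with $h=Y'/R$,
\[
D_t(e^{ikx}f)=e^{ikx}\int_\R\Big[\kappa_k(Y')e^{ik(S_t(y)-S_t(y-h))}-\kappa_k^\infty(Y')\Big]f(Y-Y')\dd Y'.
\]
It suffices to make the time integral of the bracket small in $L^1(\mathrm dY')$, uniformly in $y,t_1,t_2$, for each of the finitely many $k$. Fix $Y_0\ge1$ and consider three regions.

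\begin{itemize}
\item Let $|Y'|\le Y_0$. As $R\to\infty$ we have $\ell\to0$, so $g_h(\beta)=R\int_\beta^{\beta+h}p\to Y'q(\beta)$ for $0<\beta<2\pi$. By \eqref{eq:kappa}, $\kappa_k\to\kappa_k^\infty$ pointwise and boundedly. Also $|S_t(y)-S_t(y-h)|\le W_*Y_0R^{-1/2}$. This region contributes $o(1)$.

\item By \eqref{eq:K3}, the term $\kappa_k^\infty$ on $|Y'|\ge Y_0$ and the term $\kappa_k$ on $Y_0\le|Y'|\le R^{3/4}$ together contribute at most
\[
CT\big(Y_0^{-1}+R^{-1/6}+LR^{-1/4}\big).
\]

\item Let $R^{3/4}\le|Y'|\le\pi R$. Then $k(S_t(y)-S_t(y-h))=\zeta\cdot\mathbf W_t$, where $\zeta$ does not depend on $t$ and
\[
|\zeta|=2|k|\sqrt R\,|\sin(h/2)|\ge\tfrac12R^{1/4}.
\]
By \eqref{eq:good}, the term $\kappa_k$ contributes at most $CL\,\varpi(R^{1/4}/2)$.
\end{itemize}

Choosing $Y_0$ and then $R$ large gives \eqref{eq:close}. These choices depend on the path only through $W_*$ and $\varpi$. Thus the solution with the law $\cB^{av}$ exists on $[0,T]$ and is bounded in $X^\alpha$ by a constant $A_2$. From now on $R$ is fixed.

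\medskip
\noindent\textsl{Step 3: the law $\cB$ and the choice of $\nu$.}
The spatial derivatives of $\Phi_t^{\pm1}$ are bounded independently of $\beta_t$. Hence $\cB$ and $\cB^{av}$ have size at most some $M_2$ which does not depend on $\nu$. For this pair of laws, \eqref{eq:true} and \eqref{eq:others} give
\[
D_t(e^{ikx}f)=2\pi e^{ikx}\int_{-\pi R}^{\pi R}G_k(h)\,e^{ik(S_t(y)-S_t(y-h))}\sum_{j\ne0}c_j(y,h)e^{ij\nu B^1_t}\,f(Y-Y')\dd Y'.
\]
Here the $c_j(y,h)$ are the Fourier coefficients of the smooth periodic function $\beta\mapsto e^{ikg_h(y-h+\beta)}$. They satisfy $\sum_j|c_j|\le C(F,k)$, uniformly in $y$ and $h$. The time dependence of each term is $e^{i\zeta\cdot\mathbf W_t}$ with $|\zeta|\ge\nu$. By \eqref{eq:good}, the left-hand side of \eqref{eq:close} is at most
\[
C(F,R,k)\,\varpi(\nu)\norm f_\infty.
\]
For $\nu$ large, Lemma \ref{l:laws} applies with $(M_2,A_2,T)$. The solution with the law $\cB$ therefore exists on $[0,T]$ and is bounded in $X^\alpha$ by a constant $A_3$.

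\medskip
Let $\mathcal E$ be the event \eqref{eq:good} for this value of $\nu$. It has probability at least $1-\varepsilon$ and does not depend on the initial datum. On $\mathcal E$, the solution $(\omega,\theta)=U\circ\Phi_t^{-1}$ is bounded in $X^\alpha$ on $[0,T]$ by a deterministic constant $A_*$. In particular $\tau_{max}>T$.
\end{proof}

\subsection{Global existence}

\begin{proof}[Proof of Theorem \ref{th:global}]
We use Theorem \ref{th:long} with the exponent $\gamma$ in place of $\alpha$. This loses nothing, since the lifespan does not depend on the exponent, and the $X^\gamma$ norm of a solution in $X^\alpha$ is continuous in time.

Let $A_0$ bound the $X^\gamma$ norm of the initial data. Given $A_n$, let $\xi^{(n)}$ be the triple provided by Theorem \ref{th:long} for the radius $A_n$, the time $1$ and the failure probability $2^{-n-1}\varepsilon$. Choose $A_{n+1}$ strictly larger than both $A_n$ and the resulting constant $A_*$.

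For (a), apply Theorem \ref{th:long} on $[n,n+1]$, with the Brownian motions $B_{n+\cdot}-B_n$. Its event does not depend on the datum at time $n$. The intersection of these events has probability at least $1-\varepsilon$. On it, by induction, every solution exists up to time $n$ and has $X^\gamma$ norm at most $A_n$ at that time, for all $n$.

For (b), suppose that the solution has been constructed up to $\sigma_n$, where its $X^\gamma$ norm is at most $A_n$. Continue it with the fields $\xi^{(n)}$, and set
\[
\sigma_{n+1}=(\sigma_n+1)\wedge\inf\{t\ge\sigma_n:\norm{(\omega,\theta)(t)}_{X^\gamma}\ge A_{n+1}\}.
\]
By Proposition \ref{p:loc}, the solution cannot blow up on $[\sigma_n,\sigma_{n+1}]$. By continuity, $\sigma_{n+1}>\sigma_n$ and the norm at time $\sigma_{n+1}$ is at most $A_{n+1}$. Since $B_{\sigma_n+\cdot}-B_{\sigma_n}$ is again a Brownian motion, Theorem \ref{th:long} gives
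\[
\mathbb P(\sigma_{n+1}<\sigma_n+1)\le2^{-n-1}\varepsilon.
\]
By the Borel--Cantelli lemma, almost surely $\sigma_{n+1}=\sigma_n+1$ for all large $n$. Hence $\sigma_n\to\infty$.
\end{proof}

\section{Conclusions}\label{s:concl}

A smooth transport noise can keep large solutions of the inviscid Boussinesq equations regular for any prescribed time, and for all time if its coefficients are allowed to change. This gives a positive answer, for suitably chosen noise, to the question of \cite{AB} on the prevention of singularities. Throughout, the temperature is merely rearranged by an area-preserving flow, so nothing is dissipated. The following problems remain open.

\begin{itemize}
\item Is there a time-independent noise for which the solutions issued from a given ball are global with high probability? For viscous equations, long-time existence becomes global existence because solutions eventually become small. No such step is available here, and the constant $A'$ of Lemma \ref{l:stab} grows with $T$.

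\item Can one fix the shape of the noise and increase only its intensity? In \eqref{eq:noise}, the profile $F$ depends on the ball and on the time horizon.

\item Does $\int_0^{\tau_{max}}\norm\omega_\infty\dd t$ diverge at a finite maximal time? Theorem \ref{th:local} does not decide this, even when the noise is absent.
\end{itemize}

\appendix
\section{The averaged kernel estimates}\label{s:app}

We prove Proposition \ref{p:ker}. All constants are independent of $L$, $R$ and the dyadic number $K$. Let $d(y)=\operatorname{dist}(y,2\pi\mathbb Z)$. Since $q$ has bounded variation,
\begin{equation}\label{eq:p1}
\norm p_\infty+\norm{p'}_{L^1}\lesssim1,\qquad\norm{p''}_{L^1}\lesssim\ell^{-1}.
\end{equation}
From \eqref{eq:q}, on the set where $d\ge2\ell$,
\begin{equation}\label{eq:p2}
p'\asymp d^{-2/3},\qquad|p^{(j)}|\lesssim d^{1/3-j}\quad(j=1,2,3).
\end{equation}
The function $q$ satisfies \eqref{eq:p2} on all of $(0,2\pi)$. For $K\ge1$ and $0<|h|\le\pi$, set
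\[
\mathsf w_K(h)=\min\Big(1,\frac1{(RKh)^2}\Big)+\frac1{RK|h|^{1/3}}+\ell.
\]
Integrating each of the three terms, and using $R\ell=L\ge1$, we find
\begin{equation}\label{eq:wint}
R\int_{-\pi}^\pi e^{-K|h|/4}\,\mathsf w_K(h)\dd h\lesssim\frac LK.
\end{equation}

\begin{lemma}\label{l:osc}
Let $\varphi$ be a smooth function on $\T$ with zero mean, whose mean-free primitives satisfy $\norm{\partial^{-n}\varphi}_{L^1}\le K^{-n}$ for $n=0,1,2$. Let $0\le j\le3$, and let $a(\beta)$ be either $p(\beta)^j$ or $p(\beta+h)^j$. Then
\begin{align}
\Big\lVert\int_0^{2\pi}a(\beta)\,\varphi(\cdot+g_h(\beta))\dd\beta\Big\rVert_{L^1(\T)}&\lesssim\mathsf w_K(h),\label{eq:osc1}\\
\Big\lVert\int_0^{2\pi}q(\beta)^j\,\varphi(\cdot+Yq(\beta))\dd\beta\Big\rVert_{L^1(\T)}&\lesssim\min\big(1,(KY)^{-2}\big).\label{eq:osc2}
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:osc}]
Both left-hand sides are $O(1)$. For \eqref{eq:osc1} we may therefore assume $RK|h|\ge1$. After a translation in $\beta$ and a reflection of $\varphi$, we may also assume $h>0$. Write $g=g_h$, so that $g'=R(p(\beta+h)-p(\beta))$. On an interval $I$ where $g'$ does not vanish,
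\begin{equation}\label{eq:ibp}
\int_Ia\,\varphi(x+g)\dd\beta=\Big[\frac a{g'}\,\partial^{-1}\varphi(x+g)\Big]_{\partial I}-\int_I\Big(\frac a{g'}\Big)'\partial^{-1}\varphi(x+g)\dd\beta.
\end{equation}

The set where $d(\beta)<2\ell$ or $d(\beta+h)<2\ell$ contributes $O(\ell)$. Its complement consists of the intervals
\[
I_1=[2\ell,\,2\pi-h-2\ell],\qquad I_2=[2\pi-h+2\ell,\,2\pi-2\ell],
\]
the second of which may be empty.

\smallskip
\noindent\textsl{The interval $I_2$.} By periodicity and \eqref{eq:p2},
\[
-g'(\beta)=R\int_{\beta+h-2\pi}^\beta p'\gtrsim R.
\]
By \eqref{eq:p1}, $\int|g''|\lesssim R$ and $\int|a'|\lesssim1$. Thus \eqref{eq:ibp} bounds the contribution by $C/(RK)$.

\smallskip
\noindent\textsl{The ends of $I_1$.} Consider the parts of $I_1$ where $\beta<h$ or $\beta>2\pi-2h$. They form at most two intervals, and on them $2\ell\le d\le2h$ throughout $[\beta,\beta+h]$. By \eqref{eq:p2},
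\[
g'\gtrsim Rh^{1/3},\qquad\int|g''|\lesssim Rh^{1/3}.
\]
Thus \eqref{eq:ibp} bounds the contribution by $C/(RKh^{1/3})$.

\smallskip
\noindent\textsl{The middle of $I_1$.} On the remaining interval $I_m=I_1\cap[h,2\pi-2h]$, the function $d$ is comparable to $d(\beta)$ throughout $[\beta,\beta+h]$. Hence
\[
g'\asymp Rh\,d^{-2/3},\qquad|g^{(n)}|\lesssim Rh\,d^{1/3-n}\ \ (n=2,3),\qquad|a^{(n)}|\lesssim d^{-n}\ \ (n=0,1,2).
\]
With $a_1=(a/g')'$, it follows that
\begin{equation}\label{eq:symb}
\Big|\frac a{g'}\Big|\lesssim\frac{d^{2/3}}{Rh},\qquad\Big|\frac{a_1}{g'}\Big|\lesssim\frac{d^{1/3}}{(Rh)^2},\qquad\Big|\Big(\frac{a_1}{g'}\Big)'\Big|\lesssim\frac{d^{-2/3}}{(Rh)^2}.
\end{equation}
The last bound is integrable; this is the reason for the exponent $1/3$ in \eqref{eq:q}. At the endpoints of $I_m$ we have $d\lesssim h+\ell$. Applying \eqref{eq:ibp} twice, we bound the contribution by a constant times
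\[
\frac{(h+\ell)^{2/3}}{RKh}+\frac1{(RKh)^2}\lesssim\frac1{RKh^{1/3}}+\ell^{4/3}+\frac1{(RKh)^2}.
\]
This proves \eqref{eq:osc1}.

For \eqref{eq:osc2}, take $g=Yq$ and $a=q^j$. Then \eqref{eq:symb} holds on all of $(0,2\pi)$, with $|Y|$ in place of $Rh$. The boundary terms in both integrations by parts vanish, and the remaining integral is $O((KY)^{-2})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:ker}]
Choose a standard even dyadic cut-off $\chi$, supported in $\{1/2\le|k|\le2\}$, with $\sum_K\chi(k/K)=1$ for $|k|\ge1$. Here and below $K$ runs over $1,2,4,\dots$. Let $G^K,\Gamma^K,\Gamma^{\infty,K}$ be the corresponding pieces of $G,\Gamma,\Gamma^\infty$ in the variable $x$.

For $0<|h|\le\pi$, $-2\le i\le3$ and $0\le j\le3$,
\begin{equation}\label{eq:GK}
\norm{\partial_x^i\partial_h^jG^K(\cdot,h)}_{L^1(\T)}\lesssim K^{i+j-1}e^{-K|h|/4}.
\end{equation}
Indeed, by \eqref{eq:G} the symbol of this function is supported in $|k|\asymp K$, and its $n$-th derivative in $k$ is $O(K^{i+j-1-n}e^{-K|h|/4})$. For $j=0$ the bound also holds at $h=0$.

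\medskip
\noindent\textsl{Step 1: size.} Lemma \ref{l:osc} and \eqref{eq:GK} give, with $h=Y/R$,
\[
\norm{\Gamma^K(\cdot,Y)}_{L^1(\T)}\lesssim K^{-1}e^{-K|h|/4}\mathsf w_K(h),\qquad\norm{\Gamma^{\infty,K}(\cdot,Y)}_{L^1(\T)}\lesssim K^{-1}\min(1,(KY)^{-2}).
\]
These bounds imply \eqref{eq:K2}. They also imply \eqref{eq:K3}, because each mode $k$ occurs in at most two pieces and $\mathsf w_K\le\mathsf w_1$. Integrating in $Y$ and using \eqref{eq:wint}, we obtain
\begin{equation}\label{eq:size}
\norm{\Gamma^K}_{L^1(\T^2_R)}\lesssim LK^{-2},\qquad\norm{\Gamma^{\infty,K}}_{L^1(\T\times\R)}\lesssim K^{-2}.
\end{equation}

\medskip
\noindent\textsl{Step 2: three vertical derivatives.} For $0<|h|\le\pi$, the function $\partial_Y^3\Gamma^K$ is the average over $\beta$ of
\[
\Big[(p\,\partial_x+R^{-1}\partial_h)^3+3R^{-1}p'\,\partial_x(p\,\partial_x+R^{-1}\partial_h)+R^{-2}p''\,\partial_x\Big]G^K,
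\]
evaluated at $(x+g_h(\beta),h)$. In this formula $p,p',p''$ are evaluated at $\beta+h$, and the derivatives act only on $G^K$. By Lemma \ref{l:osc}, \eqref{eq:GK} and \eqref{eq:wint}, the first term has $L^1(\T^2_R)$ norm $O(LK)$. By \eqref{eq:p1} and \eqref{eq:GK}, the other two have norms $O(1)$ and $O((LK)^{-1})$.

It remains to compute the singular part at $Y=0$. There $g_0=0$, the functions $G^K$ and $\partial_h^2G^K$ are continuous in $h$, and $\partial_hG^K$ jumps by
\[
\chi_K(x)=\frac1{2\pi}\sum_k\chi(k/K)e^{ikx}.
\]
Thus $\Gamma^K$ is continuous, and $\partial_Y\Gamma^K$ jumps by $R^{-1}\chi_K$. The jump of $\partial_Y^2\Gamma^K$ is $2R^{-1}\chi_K'$ times the mean of $p$, which is zero. Therefore, in the sense of distributions on $\T^2_R$,
\begin{equation}\label{eq:third}
\partial_Y^3\Gamma^K=R^{-1}\chi_K(x)\,\delta_0'(Y)+\Theta^K,\qquad\norm{\Theta^K}_{L^1}\lesssim LK.
\end{equation}
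For the limiting kernel there is no singular part, and \eqref{eq:osc2} with $j=3$ gives $\norm{\partial_Y^3\Gamma^{\infty,K}}_{L^1}\lesssim K$.

\medskip
\noindent\textsl{Step 3: the operator bounds.} By \eqref{eq:size}, $\norm\Gamma_{L^1}\lesssim L$, which takes care of bounded frequencies. Let $f$ have spectrum in the annulus $\{N/2\le|\zeta|\le2N\}$, with $N\ge32$. By \eqref{eq:size}, the pieces with $K>N/16$ contribute $O(LN^{-2}\norm f_\infty)$ to $\Gamma*f$.

Let $f_*$ be the contribution of the pieces with $K\le N/16$. Its horizontal frequencies have size at most $N/8$, so its vertical frequencies have size between $N/4$ and $2N$. The sum $\sum_{K\le N/16}\chi_K$ telescopes, and is bounded in $L^1(\T)$ uniformly in $N$. Bernstein's inequalities and \eqref{eq:third} give
\[
\norm{f_*}_\infty\lesssim N^{-3}\norm{\partial_Y^3f_*}_\infty\lesssim N^{-3}\Big(\frac NR+\sum_{K\le N/16}LK\Big)\norm f_\infty\lesssim LN^{-2}\norm f_\infty.
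\]
Convolution commutes with the Littlewood--Paley projections, so the first bound in \eqref{eq:K1} follows. The same argument, with $L$ replaced by $1$ and without the singular term, proves the second.
\end{proof}

\end{document}
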